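\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Lo}{{\mathscr{L}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of explicit zero repulsion for Dedekind zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A real zero of a Dedekind zeta function lying very near $s=1$ forces the neighbouring zeros away from the line $\Re s=1$. This is the Deuring--Heilbronn phenomenon. The main theorem of Kadiri and Ng \cite[Theorem 4]{KN} makes it explicit, uniformly in the field. We give a short proof of their theorem, with a slightly better constant, by inserting a single test function into Weil's explicit formula. We also give a short and separate proof of the other principal result of their paper, the count of zeros in a box.

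Let $K$ be a number field of degree $n_K$ and absolute discriminant $d_K$, and put
\[
 \Lo=\log d_K .
\]
We write $\varrho=\beta+i\gamma$ for the non-trivial zeros of $\zeta_K(s)$, and $N_K(T)$ for the number of those with $|\gamma|\le T$. We begin with the count.

\begin{theorem}\label{count}
For every number field $K$ and every $T\ge1$,
\[
 \Big|N_K(T)-\frac T\pi\log\Big(d_K\Big(\frac T{2\pi e}\Big)^{n_K}\Big)\Big|
 \le 0.45(\Lo+n_K\log T)+5n_K+5 .
\]
\end{theorem}

In \cite[Theorem 1]{KN} the three constants on the right are $c_1(\eta)$, $c_2(\eta)$ and $7.6227$, where $0<\eta\le\frac12$. Since $c_1(\eta)>0.459$ and $c_2(\eta)\ge c_2(\frac12)>5.3$, Theorem \ref{count} contains that result for every $\eta$. Better constants were found by Trudgian \cite{Tr}, by Hasanalizade, Shen and Wong \cite{HSW}, and by Amberger \cite{Am}. Our argument is closest to Amberger's, which pairs $\varrho$ with $1-\overline\varrho$ and majorizes the contribution of each pair by rational functions. Bounding the argument by a logarithmic derivative in this way goes back to Selberg \cite{Se}. Amberger's majorant is certified by computer. The one used here has a proof of a few lines.

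We turn to the main result.

\begin{theorem}\label{dh}
Let $d_K$ be sufficiently large, and let $\beta_1=1-\lambda_1/\Lo$ be a real zero of $\zeta_K(s)$ with $\lambda_1\le1/12.74$. Let $\varrho'=\beta'+i\gamma'$ be another zero, with $\beta'=1-\lambda'/\Lo$. If $|\gamma'|\le1$ and $\lambda'\le\frac12\log\Lo$, then
\[
 \lambda'>\tfrac23\log(\lambda_1^{-1}).
\]
\end{theorem}

Kadiri and Ng obtain $0.6546$ in place of $\frac23$, assuming that $\lambda'<\frac1{13.85}\log\Lo$ and that $\beta'$ is maximal. Their proof first bounds $-\Re\,\zeta_K'/\zeta_K$ by Stechkin's differencing, which calls for delicate estimates of $\Gamma'/\Gamma$ and for the zero count. It then smooths this bound, and ends with two families of test functions and a table of $23$ numerically optimized cases. None of these steps is needed below. In particular, we neither use nor reprove their intermediate Theorems 2 and 3.

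Repulsion of this logarithmic strength originates with Linnik \cite{Lin}. For Dedekind zeta functions it was established by Lagarias, Montgomery and Odlyzko \cite{LMO} by means of power sums. Explicit forms of that method, such as \cite{KNW}, cover a wider range of $\lambda'$ but give smaller constants. Zaman \cite{Za} reached the constant $0.7399$ for bounded $\lambda'$, but with $\Lo$ replaced by $\Lo+n_K\nu(n_K)$, where $\nu(x)\gg\log x$. This does not contain the theorem of Kadiri and Ng for fields of large degree. His proof uses a convexity bound, a formula of Jensen type and a zero density theorem. Recent preprints exclude Landau--Siegel zeros of Dirichlet $L$-functions \cite{OA,Ke} and give a zero-free half-plane for Dedekind zeta functions \cite{Liu}. A half-plane independent of $K$ leaves no zero $\beta_1$ at all once $d_K$ is large. Such a result lies much deeper than Theorem \ref{dh}, and we make no use of these works.

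Our test function is
\[
 \max\Big(0,1-\frac{|x|}{X}\Big)\frac{\cos^2(\tau x/2)}{\cosh ax},\qquad X=\tfrac32\Lo,
\]
where $\frac12+a+i\tau$ lies just to the right of a suitable zero. Each of its factors is borrowed. The triangle, the cosine and the idea of working on the vertical line through the second zero come from Heath-Brown \cite{HB}, whom Kadiri and Ng also follow. Division by $\cosh(x/2)$ is the device behind the unconditional discriminant bounds of Odlyzko and Poitou \cite{Od,Po}. A weight equivalent to $1/\cosh ax$ was singled out by Bellotti, Trudgian and Yang \cite[\S3]{BTY} as the ideal form of Stechkin's method for $\zeta(s)$; they go on to work with a polynomial approximation to it.

The simplification comes from two observations. First, in Weil's formula this weight can be used exactly, and two elementary integrals then remove all dependence on the degree. Second, if the zero is chosen to maximize its real part minus a penalty for its height, then the zeros that could contribute negatively are automatically separated from it. No zero-free region or density theorem is required.

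\medskip
\noindent{\it Conventions and notation.}
Zeros are counted with multiplicity, and $\sum_\varrho$ means $\lim_{Y\to\infty}\sum_{|\gamma|\le Y}$. All implied constants, and the threshold for $d_K$, are absolute and effective. The symbol $o(\cdot)$ refers to $d_K\to\infty$ and is uniform in everything else. The proof of Theorem \ref{dh} occupies Sections \ref{sec:ineq} and \ref{sec:dh} and is independent of Section \ref{sec:count}.

\section{Standard properties of the Dedekind zeta function}

Let $K$ have $r_1$ real and $r_2$ complex places. The function
\[
 \xi_K(s)=s(s-1)d_K^{s/2}\big(\pi^{-s/2}\Gamma(s/2)\big)^{r_1}\big((2\pi)^{-s}\Gamma(s)\big)^{r_2}\zeta_K(s)
\]
is entire, is real on the real axis, and satisfies $\xi_K(s)=\xi_K(1-s)$. Its zeros are the $\varrho$. They lie in $0<\beta<1$ and are symmetric about the real axis and the critical line. Hadamard's factorization gives (see \cite[\S5]{LO})
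\begin{equation}\label{had}
 \frac{\xi_K'}{\xi_K}(s)=\sum_\varrho\frac1{s-\varrho},
\end{equation}
locally uniformly away from the zeros. At $s=2$, the two bracketed factors and $\zeta_K$ have negative logarithmic derivatives. Hence
\begin{equation}\label{crude}
 \sum_\varrho\frac1{4+\gamma^2}\le\sum_\varrho\Re\frac1{2-\varrho}\le\frac{\Lo+3}2 .
\end{equation}

We use Weil's explicit formula in the form given by Poitou \cite{Po}; see also \cite[\S2]{BF}. Let $F$ be a real, even, continuous function which vanishes outside $[-X,X]$, is $C^2$ on $[0,X]$, and has $F(0)=1$. Put
\[
 \Phi(s)=\int_{-\infty}^\infty F(x)e^{(s-1/2)x}\,dx,
\]
so that $\Phi(s)=\Phi(1-s)$. Then, with $C=0.5772\ldots$ denoting Euler's constant,
\begin{multline}\label{weil}
 \sum_\varrho\Phi(\varrho)=2\Phi(1)+\Lo
 -n_K\Big(C+\log8\pi-\int_0^\infty\frac{1-F(x)}{2\sinh(x/2)}\,dx\Big)\\
 -r_1\int_0^\infty\frac{F(x)}{2\cosh(x/2)}\,dx
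 -2\sum_{\mathfrak p}\sum_{m\ge1}\frac{\log N\mathfrak p}{(N\mathfrak p)^{m/2}}F(m\log N\mathfrak p).
\end{multline}

Two more facts are needed for Theorem \ref{count} only. Comparison of the Euler product with that of $\zeta(s)$ gives the familiar bounds (see \cite[\S2.2]{Za})
\begin{equation}\label{euler}
 |\log\zeta_K(s)|\le n_K\log\frac\sigma{\sigma-1},\qquad
 \Big|\frac{\zeta_K'}{\zeta_K}(s)\Big|\le\frac{n_K}{\sigma-1}\qquad(\sigma=\Re s>1).
\end{equation}
For $\Re z>0$, Binet's formula states that $\log\Gamma(z)=(z-\frac12)\log z-z+\frac12\log2\pi+\mu(z)$, where $\mu$ is the Laplace transform of a function with values in $[0,\frac1{12}]$. Thus
\begin{equation}\label{binet}
 |\mu(z)|\le\frac1{12\Re z},\qquad|\mu'(z)|\le\frac1{12(\Re z)^2}.
\end{equation}

\section{Proof of Theorem \ref{count}}\label{sec:count}

The following inequality accounts for one pair of zeros.

\begin{lemma}\label{pair}
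Let $y>0$, $p=1+\delta$ and $q=1-\delta$, where $|\delta|\le\frac23$. Define real numbers $\theta,P,Q$ by
\[
 \theta=\arctan\frac py+\arctan\frac qy,\qquad P-iQ=\frac1{p+iy}+\frac1{q+iy}.
\]
Then $|\theta-Q|\le\frac\pi2P$.
\end{lemma}

\begin{proof}
Put $D=(p^2+y^2)(q^2+y^2)$ and $w(r)=\arctan(r/y)-ry/(r^2+y^2)$. Then
\[
 P=\frac{2(pq+y^2)}D,\qquad \theta-Q=w(p)+w(q)-\frac{4\delta^2y}D .
\]
Let $0<r\le2$ and $\alpha=\arctan(r/y)$. Then $\alpha\le c:=\min(\pi/2,2/y)$, and since $\alpha\le\tan\alpha$,
\[
 0\le w(r)=\alpha-\sin\alpha\cos\alpha\le\alpha\sin^2\alpha\le\frac{cr^2}{r^2+y^2}.
\]
Adding the cases $r=p$ and $r=q$ gives
\[
 0\le w(p)+w(q)\le c\Big(P+\frac{2\delta^2(y^2-pq)}D\Big)\le\frac\pi2P+\frac{4\delta^2y}D .
\]
Hence $-4\delta^2y/D\le\theta-Q\le\frac\pi2P$. Finally, $4\delta^2y\le4y\sqrt{pq}\le DP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
By right continuity we may assume that $T$ is not the ordinate of a zero. Let $\sigma=1.4$, $u=\sigma-\frac12=0.9$ and $s=\sigma+iT$. The argument principle and the symmetries of $\xi_K$ give
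\[
 N_K(T)=\frac2\pi\big(\Im\log\xi_K(s)+\Delta\big).
\]
Here $\log\xi_K(z)$ is the branch on $\Re z>1$ which is real for real $z$, and $\Delta$ is the change of $\arg\xi_K$ along the segment from $s$ to $\frac12+iT$.

For a zero with $\gamma<T$, take $y=(T-\gamma)/u$ and $\delta=(\frac12-\beta)/u$ in Lemma \ref{pair}. Along the segment, the argument of $(z-\varrho)(z-1+\overline\varrho)$ goes from $\pi-\theta$ to $\pi$, while
\[
 \frac u{s-\varrho}+\frac u{s-1+\overline\varrho}=P-iQ .
\]
For $\gamma>T$ we take $y=(\gamma-T)/u$, and both the change of argument and the imaginary part reverse sign. Summing over the zeros by \eqref{had} and halving, we obtain
\[
 \Big|\Delta+u\Im\frac{\xi_K'}{\xi_K}(s)\Big|\le\frac\pi2\,u\Re\frac{\xi_K'}{\xi_K}(s).
\]
In terms of $M(H)=\frac2\pi\Im\big(H(s)-uH'(s)\big)$ and $E(H)=u\Re H'(s)$, this says that
\begin{equation}\label{ME}
 |N_K(T)-M(\log\xi_K)|\le E(\log\xi_K).
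\end{equation}

Both $M$ and $E$ are additive. Up to a real constant, $\log\xi_K(z)$ is the sum of
\begin{gather*}
 H_1=\frac{z\Lo}2,\qquad H_2=\frac{n_Kz}2\log\frac z{2\pi e},\qquad H_3=-\frac{r_1+r_2}2\log z,\\
 H_4=\log z+\log(z-1),\qquad H_5=\log\zeta_K(z)+r_1\mu(z/2)+r_2\mu(z).
\end{gather*}
We have $M(H_1)=T\Lo/\pi$ and $E(H_1)=0.45\Lo$. The bounds $T\log(|s|/T)\le\sigma^2/2$, $T/|s|^2\le1/(2\sigma)$ and $|s|\le T\sqrt{1+\sigma^2}$ give
\begin{align*}
 M(H_2)-\frac{n_KT}\pi\log\frac T{2\pi e}
 &=\frac{n_K}\pi\Big(T\log\frac{|s|}T+\frac{\arg s}2\Big)\in[0,\,0.57n_K],\\
 M(H_3)&=-\frac{r_1+r_2}\pi\Big(\arg s+\frac{uT}{|s|^2}\Big)\in[-0.61n_K,\,0],\\
 E(H_2)+E(H_3)&\le0.45n_K\log\frac{|s|}{2\pi}\le0.45n_K\log T-0.58n_K .
\end{align*}
Next, $|M(H_4)|+E(H_4)\le2+4u/\pi+u<5$. By \eqref{euler} and \eqref{binet}, $|H_5(s)|\le1.38n_K$ and $|H_5'(s)|\le2.59n_K$, so that $|M(H_5)|+E(H_5)\le4.7n_K$. Since $0.61-0.58+4.7<5$, the theorem follows from \eqref{ME}.
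\end{proof}

\section{An explicit inequality}\label{sec:ineq}

From now on $d_K$ is large. Set
\[
 X=\frac32\Lo,\qquad\omega=\frac{\log\Lo}{2\Lo},
\]
and let $a,\tau$ be real numbers with $\frac12-\omega\le a\le\frac12$ and $|\tau|\le2$. We apply \eqref{weil} to
\[
 F(x)=\frac{g(x)}{\cosh ax},\qquad g(x)=f(x)\cos^2\frac{\tau x}2,\qquad f(x)=\max\Big(0,1-\frac{|x|}X\Big).
\]

\begin{lemma}\label{upper}
We have $\sum_\varrho\Re\Phi(\varrho)\le2\Phi(1)+\Lo$.
\end{lemma}

\begin{proof}
As $F\ge0$, the last two terms of \eqref{weil} may be dropped. For $x\ge0$ we have $F(x)\ge g(x)/\cosh(x/2)$ and $1-g(x)\le x/X+\sin^2(\tau x/2)\le\frac54x$. Therefore
\begin{align*}
 \int_0^\infty\frac{1-F(x)}{2\sinh(x/2)}\,dx
 &\le\int_0^\infty\frac{\cosh(x/2)-1}{\sinh x}\,dx+\frac54\int_0^\infty\frac{x\,dx}{\sinh x}\\
 &=\log2+\frac{5\pi^2}{16}<3.8<C+\log8\pi .
\end{align*}
So the term in $n_K$ may be dropped as well.
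\end{proof}

To bound the same sum from below, we study
\begin{equation}\label{W}
 W(b,t):=\Re\Phi(\tfrac12+b+it)=2\int_0^Xg(x)\frac{\cosh bx}{\cosh ax}\cos tx\,dx,
\end{equation}
which is even in $b$ and in $t$.

\begin{lemma}\label{kernel}
{\rm(i)} If $|b|\le a$, then $W(b,t)\ge0$ for all real $t$.

{\rm(ii)} If $0\le b\le a$, then $W(b,\tau)\ge X/4-(a-b)X^2$. When $\tau=0$, the term $X/4$ may be replaced by $X$.

{\rm(iii)} If $a<|b|\le\frac12$ and $|t|>|\tau|$, then
\[
 W(b,t)\ll\frac{\Lo^{-1/4}(\log\Lo)^2}{(|t|-|\tau|)^2}.
\]
\end{lemma}

\begin{proof}
(i) The Fourier transform of $f$ is the Fej\'er kernel $\widehat f(t)=X\big(\frac{\sin(Xt/2)}{Xt/2}\big)^2$. For $b=\pm a$ the hyperbolic cosines in \eqref{W} cancel, leaving
\begin{equation}\label{edge}
 W(\pm a,t)=\tfrac12\widehat f(t)+\tfrac14\widehat f(t-\tau)+\tfrac14\widehat f(t+\tau)\ge0 .
\end{equation}
The function $W$ is harmonic. By partial integration it tends to $0$ as $|t|\to\infty$, uniformly for $|b|\le a$. The minimum principle gives (i).

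(ii) By \eqref{edge}, $W(a,\tau)$ is at least $X/4$, and it equals $X$ if $\tau=0$. For $x\ge0$,
\[
 1\ge\frac{\cosh bx}{\cosh ax}\ge e^{-(a-b)x}\ge1-(a-b)x,
\]
so \eqref{W} gives $|W(b,\tau)-W(a,\tau)|\le(a-b)X^2$.

(iii) Put $\epsilon=|b|-a$, so that $0<\epsilon\le\omega$, and on $[0,X]$ let
\[
 k(x)=f(x)\frac{\cosh bx}{\cosh ax}=\Big(1-\frac xX\Big)\Big(e^{\epsilon x}-\frac{2\sinh\epsilon x}{1+e^{2ax}}\Big).
\]
The last fraction and its first two derivatives are $O(\omega e^{-x/2})$. Since $1/X\le\omega$, it follows that $k'(x)\ll\omega e^{\omega X}$ and $k''(x)\ll\omega^2e^{\omega X}+\omega e^{-x/2}$. As $k(X)=0$, two partial integrations give, for real $v\ne0$,
\[
 v^2\Big|\int_0^Xk(x)\cos vx\,dx\Big|\le|k'(0)|+|k'(X)|+\int_0^X|k''(x)|\,dx\ll\omega^2Xe^{\omega X}.
\]
The last expression equals $\frac38\Lo^{-1/4}(\log\Lo)^2$. Now $W(b,t)$ is the sum of these integrals for $v=t$, $t+\tau$, $t-\tau$, with weights $1,\frac12,\frac12$. In each case $|v|\ge|t|-|\tau|$, which proves (iii).
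\end{proof}

\section{The Deuring--Heilbronn phenomenon}\label{sec:dh}

We now prove Theorem \ref{dh}. Let $Z$ be the multiset of non-trivial zeros with one copy of $\beta_1$ and one copy of $1-\beta_1$ removed. It retains both symmetries, and it contains $\varrho'$. The hypothesis on $\lambda'$ says that $1-\beta'\le\omega$.

\subsection{The choice of $a$ and $\tau$}
Even a zero that is rightmost among those with $|\gamma|\le1$ may have close neighbours further to the right, just above height $1$. For this reason we put $m(\varrho)=\max(1,|\gamma|)$ and choose $\varrho_0=\beta_0+i\gamma_0\in Z$ to maximize
\[
 \beta-\omega\,m(\varrho).
\]
The maximum exists because the zeros are discrete and this quantity tends to $-\infty$ as $|\gamma|\to\infty$. Write $m_0=m(\varrho_0)$. Comparison with $\varrho'$ gives
\[
 0\le\omega(m_0-1)\le\beta_0-\beta'\le\omega .
\]
Thus $\beta_0\ge\beta'$ and $|\gamma_0|\le m_0\le2$. Set
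\[
 h=\Lo^{-1/12},\qquad a=\min\big(\tfrac12,\ \beta_0-\tfrac12+\omega h\big),\qquad\tau=\gamma_0 .
\]
These values are admissible in Section \ref{sec:ineq}, since
\begin{equation}\label{a}
 0\le\tfrac12-a\le1-\beta'=\lambda'/\Lo\le\omega .
\end{equation}

\subsection{The sum over $Z$}
Consider first the zeros in $Z$ with $|\beta-\frac12|\le a$. Each has $\Re\Phi(\varrho)\ge0$, by Lemma \ref{kernel}(i). Among them are $\varrho_0$, $\overline{\varrho_0}$, $1-\varrho_0$ and $1-\overline{\varrho_0}$. These are four distinct points if $\tau\ne0$, and two if $\tau=0$. In either case, Lemma \ref{kernel}(ii) shows that they contribute at least
\[
 X-4\omega hX^2=X-o(\Lo).
\]

Next let $\varrho\in Z$ have $\beta-\frac12>a$. Then $a<\frac12$, so $\beta>\beta_0+\omega h$. The maximality of $\varrho_0$ forces $m(\varrho)>m_0+h$, that is, $|\gamma|>m_0+h$. As $1<m_0+h\le3$, we deduce that
\[
 |\gamma|>1\qquad\text{and}\qquad|\gamma|-|\tau|\ge|\gamma|-m_0\ge h|\gamma|/3 .
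\]
By symmetry the same holds when $\frac12-\beta>a$. By Lemma \ref{kernel}(iii) and \eqref{crude}, all these zeros together contribute
\[
 \ll\frac{\Lo^{-1/4}(\log\Lo)^2}{h^2}\sum_{|\gamma|>1}\frac1{\gamma^2}\ll\Lo^{11/12}(\log\Lo)^2=o(\Lo).
\]
Hence $\sum_{\varrho\in Z}\Re\Phi(\varrho)\ge\frac32\Lo-o(\Lo)$. The two removed zeros contribute $2\Phi(\beta_1)$, so Lemma \ref{upper} yields
\begin{equation}\label{key}
 \big(\tfrac12-o(1)\big)\Lo\le2\Phi(1)-2\Phi(\beta_1).
\end{equation}

\subsection{The pole and the exceptional zero}
By the mean value theorem and \eqref{a}, for $x\ge0$,
\[
 \frac{\cosh(x/2)-\cosh((\beta_1-\frac12)x)}{\cosh ax}
 \le\frac{\lambda_1x}\Lo\cdot\frac{\sinh(x/2)}{\cosh ax}
 \le\frac{\lambda_1x}\Lo\,e^{\lambda'x/\Lo}.
\]
We insert this in \eqref{W}, use $0\le g\le f$, and substitute $x=Xv$. Then \eqref{key} becomes
\begin{equation}\label{final}
 \frac12-o(1)\le9\lambda_1\int_0^1v(1-v)e^{3\lambda'v/2}\,dv .
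\end{equation}

Let $\ell=\log(\lambda_1^{-1})$, and suppose that $\lambda'\le\frac23\ell$. On replacing $v$ by $1-v$, we see that the right side of \eqref{final} is at most $9J(\ell)$, where
\[
 J(\ell)=\int_0^1v(1-v)e^{-\ell v}\,dv=\frac{\ell-2+(\ell+2)e^{-\ell}}{\ell^3}.
\]
The function $J$ is decreasing, and $\ell\ge\log12.74=2.5447\ldots$. Therefore
\[
 9J(\ell)<9\cdot\frac{0.902}{16.47}<0.495 .
\]
This contradicts \eqref{final} when $d_K$ is sufficiently large, and Theorem \ref{dh} is proved. \qed

\end{document}
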